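\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{tikz-cd}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Exact $SL(2,\Z)$ duality with an ultralocal action\\ in various dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a lattice interpolating partition function for $U(1)$ gauge theory with a theta term in $d=4$ dimensions. Its couplings have finite range, and the full electric-magnetic duality holds exactly and locally in the presence of arbitrary dynamical electric, magnetic and dyonic matter. The duality group acts through its central extension, the braid group $B_3$, whose center is generated by a lattice translation combined with charge conjugation. We prove that the pure gauge theory has no doublers and reproduces at long distances the Wilson-'t~Hooft correlators of Maxwell theory at every coupling $\tau$. We then show that the extension cannot be avoided: in any free finite-range theory of one photon, $S$-duality must mix with one half of a translation and triality with one third. After reduction to $d=3$ and $d=2$ dimensions the group $SL(2,\Z)$ itself acts.
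\end{abstract}

\subsection*{Introduction}

Electric-magnetic duality is the simplest equivalence between a weakly and a strongly coupled gauge theory in four dimensions. For the Maxwell field with a $\theta$-term, the transformations $S:\tau\to-1/\tau$ and $T:\tau\to\tau+1$ generate $SL(2,\Z)$, and their effect on the partition function was determined by Witten and Verlinde \cite{WV}. Moreno and Schaposnik \cite{MS} obtained the flat space identity from an interpolating partition function with three gauge fields, and followed the theory down to $d=3$ and $d=2$. These results concern a free field. When electric and magnetic charges are both dynamical one needs a regulator, and one has to ask whether it can respect the duality.

On the lattice the question goes back to Cardy and Rabinovici \cite{CR}, whose duality is approximate. At $\theta=0$ the modified Villain action \cite{Villain} is exactly self-dual and ultralocal, that is, of finite range. For $\theta\neq0$, Anosova, Gattringer and Sulejmanpasic \cite{AGS} obtained self-duality with matter by giving up ultralocality. Aoki, Kikukawa and Takemoto \cite{AKT1} recently kept the action ultralocal and found an $SL(2,\Z)$ structure for the free theory with probe loops. Their $S$ involves a non-local step, and the loops acquire additional phases. Their Hamiltonian version \cite{AKT2} covers the subgroup generated by $S$ and $T^2$, which has no element of order three, and they point out that the full group should require fermions. An exact construction with matter is known for a two-dimensional analogue \cite{KT}.

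In condensed matter physics, stacks of coupled Chern-Simons layers are known to support gapless photon-like modes in four dimensions \cite{layers}. Related deconstructions have been used to study $S$-duality in the continuum \cite{decon}. It is also known that lattice dualities of Kramers-Wannier type mix with translations or with quantum cellular automata \cite{mix}.

Here we shall combine the interpolating partition function of ref.~\cite{MS} with a stack of layers labeled by dyon charges. This gives an ultralocal theory in which every duality is an exact local change of variables, for any matter content, eq.~\eqref{main}. To our knowledge it is the first four-dimensional regularization with these properties. We then prove that it describes the Maxwell field with coupling $\tau$, eq.~\eqref{loops}. The dualities mix with translations, and we prove that in a free theory they have to, eq.~\eqref{nogo}. Finally we carry out the reductions to $d=3$ and $d=2$.

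\subsection*{The interpolating partition function on the lattice}

We normalize fluxes to be multiples of $2\pi$, so that $\tau=\theta/2\pi+2\pi i/e^2$ (ref.~\cite{MS} uses another normalization). A dyon $v=(v_e,v_m)\in\Z^2$ has electric charge $e(v_e+\theta v_m/2\pi)$ and magnetic charge $2\pi v_m/e$. We shall use the two forms
\be
(v,v')_\tau=\frac{{\rm Re}\,[(v_e+\tau v_m)(v'_e+\bar\tau v'_m)]}{{\rm Im}\,\tau}\,,
\qquad
\langle v,v'\rangle=v_ev'_m-v_mv'_e
\label{forms}
\ee
The first is positive and has determinant one. Both are preserved by the simultaneous transformation $\gamma\tau=(a\tau+b)/(c\tau+d)$, $\gamma v=(av_e-bv_m,\,dv_m-cv_e)$.

By a {\it label} we mean a primitive vector of $\Z^2$ together with a real value of its polar angle. Labels are ordered by their angle. We write $t$ for the map that sends $v$ to $-v$ and adds $\pi$ to the angle. The order preserving lifts of $SL(2,\Z)$ to the labels form the braid group $B_3$. Its center is generated by $t$, and $B_3/\langle t^2\rangle=SL(2,\Z)$. The angle will be our fourth coordinate, with half a turn equal to one lattice spacing.

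A {\it fan} $\Sigma$ is an increasing sequence of labels $u_l$ with $\langle u_l,u_{l+1}\rangle=1$ and $u_{l+r}=tu_l$ for some $r$. One then has $u_{l-1}+u_{l+1}=c_lu_l$ with integer $c_l$. An {\it insertion} adds the label $w=u+u'$ between two neighbors $u,u'$, together with its images under powers of $t$. We shall use two standard facts about Farey subdivision \cite{fans}. First, every label outside a fan is reached from it by insertions, always as the sum of the same two labels, called its parents. Second, if $\Sigma\subset\Sigma'$ are fans, $\Sigma'$ is reached from $\Sigma$ by finitely many insertions. In particular any two fans are contained in a third.

The Chern-Simons couplings will be given by the matrix
\be
(Kx)_l=c_lx_l-x_{l-1}-x_{l+1}
\ee
where we write $x_l$ or $x_{u_l}$ as convenient. Up to sign, this is the formula for the intersection form of a toric surface. The solutions of $Kx=0$ are the linear functions of the charge, $x_w=\xi(w)$. Summation by parts gives, for $v\in\Sigma$ and any sequence $x$,
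\be
\sum_{v<w<tv}\langle v,w\rangle\,(Kx)_w=-x_v-x_{tv}
\label{parts}
\ee
An insertion raises $c_u$ and $c_{u'}$ by one and has $c_w=1$. Hence
\be
x\cdot Kx\ \longrightarrow\ x\cdot Kx+\sum_{w\ {\rm new}}(x_w-x_u-x_{u'})^2
\label{Kins}
\ee

The coupling $\tau$ will enter through a second matrix $M$. We build it from Selling's decomposition of a quadratic form, which has been used in a similar way to discretize anisotropic diffusion \cite{Selling}. Consider a fan $H=\{h_l\}$ with $r=3$, so that $h_{l-1}+h_{l+1}=h_l$, and put $s_l=-(h_{l-1},h_{l+1})_\tau$. Then
\be
\sum_{l=1}^3 s_l\,\langle v,h_l\rangle^2=(v,v)_\tau\,,\qquad s_1s_2+s_2s_3+s_3s_1=1
\label{selling}
\ee
The first identity is checked on $v=h_1,h_2,h_3$, and the second is its determinant. For $h_1=(1,0)$, $h_2=(0,1)$, $h_3=(-1,1)$ one finds
\be
(s_1,s_2,s_3)=\frac{1}{{\rm Im}\,\tau}\left(|\tau|^2-{\rm Re}\,\tau,\ 1-{\rm Re}\,\tau,\ {\rm Re}\,\tau\right)
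\ee
These are non-negative exactly in the ideal triangle with vertices $0,1,\infty$, whose modular images tile the upper half plane. Thus each $\tau$ has a fan $H$ with all $s_l\geq0$. It is unique except on the edges of the tiling, where there are two. We call $\Sigma$ {\it admissible} if it contains such an $H$, and we define
\begin{align}
x\cdot Mx={}&\sum_l s_l\,x_{h_l}^2+\sum_l s_{l-1}s_{l+1}\,(x_{h_l}-x_{h_{l-1}}-x_{h_{l+1}})^2\nonumber\\
&+\sum_{w\in\Sigma\setminus H}(x_w-x_{w'}-x_{w''})^2
\label{M}
\end{align}
where $w',w''$ are the parents of $w$. By \eqref{selling} at most one of $s_1,s_2,s_3$ vanishes, so $M$ is positive definite. Under an insertion $M$ changes exactly as $K$ does in \eqref{Kins}.

The second sum in \eqref{M} makes $M$ continuous in $\tau$. On an edge, say $s_3=0$, one has $s_1s_2=1$. Let $H_0$ be the fan with $r=2$ obtained by deleting $h_3$ and its images. Then \eqref{M} becomes
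\be
x\cdot Mx=\sum_{h\in H_0}s_hx_h^2+\sum_{w\in\Sigma\setminus H_0}(x_w-x_{w'}-x_{w''})^2
\ee
The adjacent triangle has the same $H_0$ and, by \eqref{selling}, the same $s_h$. It therefore gives the same matrix.

One can also make $M$ smooth. Average \eqref{M} over couplings $\tau'$ with a smooth, compactly supported probability density depending only on the hyperbolic distance to $\tau$. The fan must now be admissible for all these $\tau'$. The average of $(v,v)_{\tau'}$ is invariant under rotations about $\tau$, so it is a fixed constant times $(v,v)_\tau$. We divide the first sum in \eqref{M} by this constant. Positivity and the insertion rule are unchanged. With either choice of $M$ there are $t$-periodic weights $s_w$ such that, for linear $x_w=\xi(w)$,
\be
(Mx)_w=s_w\,\xi(w)\,,\qquad \sum_{w\ {\rm mod}\ t}s_w\langle v,w\rangle\langle v',w\rangle=(v,v')_\tau
\label{Mlin}
\ee
Everything below applies to both choices.

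We next need a level one Chern-Simons factor for a single layer, in the presence of monopoles. A layer is a periodic cubic lattice with sides $L_i\geq2$. Its Villain field $A=(a,n)$ consists of real link variables $a_i(x)$ and integers $n_i(x)$ on the plaquettes normal to $\hat\imath$. A factor $2\pi$ has been scaled out. With $\Delta_i$ the forward difference, we put $(da)_i=\epsilon_{ijk}\Delta_ja_k$, $dn=\Delta_in_i$ and $F=da+n$. We identify
\be
(a,n)\sim(a+m,\,n-dm)\,,\qquad m_i(x)\in\Z
\label{integer}
\ee
The classes form an Abelian group with invariant measure $\int DA=\sum_n\int_0^1\prod da$. For $(i,j,k)$ cyclic we define
\begin{gather}
a\cup n=\sum_{x,i}a_i(x)\,n_i(x+\hat\imath)\,,\qquad
n\cup a=\sum_{x,i}n_i(x)\,a_i(x+\hat\jmath+\hat k)\nonumber\\
\Gamma a(x)=a_1(x)+a_3(x+\hat1)+a_2(x+\hat1+\hat3)\nonumber\\
Q(A)=a\cup da+a\cup n+n\cup a+dn\cdot\Gamma a
\end{gather}
The form $Q$ is the Chern-Simons action of Jacobson and Sulejmanpasic \cite{JS}. At odd level it has to be accompanied by a Grassmann sign of the Gu-Wen type \cite{GW,XC}. Since we need this sign for $dn\neq0$, we derive its properties.

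Take anticommuting generators of square one: $\eta_x$ for each cube, and $\psi_f^\pm$ for each plaquette $f$. The generator $\psi_f^+$ ($\psi_f^-$) belongs to the cube having $f$ as a forward (backward) face. Order the seven generators of a cube as
\be
\eta,\ +1,\ -3,\ +2,\ -1,\ +3,\ -2
\label{order}
\ee
where $\pm i$ denotes the forward or backward face normal to $\hat\imath$. Let $n_\alpha$ be the value of $n$ modulo 2 on the face $\alpha$, with $n_\eta=dn(x)$ modulo 2. Let $U_x(n)$ be the ordered product of the generators with $n_\alpha=1$. It is even, and we define $\sigma(n)$ by
\be
\prod_xU_x(n)=\sigma(n)\prod_{f:\ n_f\ {\rm odd}}\psi_f^+\psi_f^-
\label{sigma}
\ee
Thus $\sigma(n)$ is a sign times the product of the $\eta_x$ at the odd monopoles. Reordering the generators gives
\be
\sigma(n)\sigma(n')=(-1)^{B(n,n')}\sigma(n+n')\,,\qquad
B(n,n')=n\cdot n'+\sum_{\rm cubes}\ \sum_{\alpha>\alpha'}n_\alpha n'_{\alpha'}
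\label{B}
\ee

We claim that
\be
q(A)=e^{i\pi Q(A)}\,\sigma(n)
\ee
is invariant under \eqref{integer}. It is enough to take $m=1$ on a single link $(x,i)$. Using $m\cup da=dm\cup a$ and $dm\cup m=0$, the change in $Q$ is
\be
m\cup n+n\cup m+dn\cdot\Gamma m
\label{dQ}
\ee
The field $dm$ occupies two faces $\alpha_1<\alpha_2$ in each of the four cubes around the link. Such a cube contributes $\sum_{\alpha_1<\alpha\leq\alpha_2}n_\alpha$ to $B(n,dm)$. Modulo 2 the contributions are
\[
\begin{array}{c|cccc}
{\rm cube}& x & x-\hat\jmath & x-\hat\jmath-\hat k & x-\hat k\\ \hline
i=1 & dn+n_{+1}+n_{-3} & n_{+2} & n_{-1}+n_{+3} & n_{-2}\\
i=2 & n_{+2}+n_{-1} & n_{+3} & dn+n_{-2}+n_{+1} & n_{-3}\\
i=3 & n_{+3}+n_{-2} & dn+n_{+1} & n_{-3}+n_{+2} & n_{-1}
\end{array}
\]
In each row the faces $\pm j,\pm k$ are the four plaquettes of $dm$, and they cancel $n\cdot dm$. The remaining terms are \eqref{dQ}. To find $\sigma(dm)$, go around the four cubes in the order of the table. In three of them the exit face precedes the entry face in \eqref{order}. Two plaquettes are crossed backwards, and closing the loop gives one more sign. Hence $\sigma(dm)=(-1)^{3+2+1}=1$, and the claim follows from \eqref{B}.

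Since $Q$ is quadratic and $B$ is bilinear, we have
\be
q(A+A')=\beta(A,A')\,q(A)\,q(A')\,,\qquad q(-A)=q(A)
\label{quad}
\ee
Here
\be
\beta(A,A')=\exp i\pi\left[Q(A+A')-Q(A)-Q(A')+B(n,n')\right]
\ee
is a local phase, multiplicative in each argument. If $dn=0$, then $q(A)$ is an ordinary phase, and \eqref{quad} gives $\beta(A,A')=\beta(A',A)$ and $\beta(A,A)=q(A)^2$. Finally, summation by parts shows that $a\to a+d\lambda$ multiplies $q$ by $\exp(-2\pi i\,\lambda\cdot dn)$.

We can now write the interpolating partition function. To each label of an admissible fan we assign a Villain field $A_l$ and a multiplier $\varphi_l(x)\in\mathbb{R}/\Z$. We take $N=rL_4$ layers, with $(A,\varphi)_{l+N}=(-1)^{L_4}(A,\varphi)_l$, and all sums over layers run over one period. We define
\begin{align}
Z_\tau[O]&=z_0^{-N}\int\prod_{l=1}^NDA_l\,D\varphi_l\ {\rm tr}\,\Theta[A]\,
\exp\left(-\pi F\cdot MF+2\pi i\,\varphi\cdot dn\right)O
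\label{Z}\\
\Theta[A]&=\prod_{l=1}^Nq(A_l)^{c_l}\,\beta(A_l,A_{l+1})^{-1}
\end{align}
The product is ordered, and tr is the normalized trace on the algebra of the $\eta_x$. The constant
\be
z_0=\int DA\ \delta_{dn,0}\ q(A)\,e^{-\pi F\cdot F}
\ee
does not depend on $\tau$, and we shall see in the next section that it is not zero. Since $M>0$, the integral \eqref{Z} converges absolutely for every bounded $O$.

The weight in \eqref{Z} is ultralocal. The matrices $K$ and $M$ only couple labels less than half a turn apart. No generator is repeated in \eqref{sigma}, so $\sigma$ is a Berezin integral of $\prod_xU_x$ over plaquette variables. All $c_l$ are positive, and we may insert fermionic coherent states between successive factors $q$. The trace then becomes a Berezin integral of a product of even factors, each involving a bounded neighborhood.

The weight is also invariant under $a_l\to a_l+d\lambda_l$, $\varphi\to\varphi+K\lambda$. For each $v\in\Sigma$ we define, modulo 1,
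\be
\cA^v_i(x,x_4)=(-1)^{x_4}\,a_{t^{x_4}v,\,i}(x)\,,\qquad
\cA^v_4(x,x_4)=\sum_{t^{x_4}v<w<t^{x_4+1}v}\langle v,w\rangle\,\varphi_w(x)
\label{links}
\ee
By \eqref{parts}, $\cA^v_\mu$ changes by $\Delta_\mu\Lambda$ with $\Lambda=(-1)^{x_4}\lambda_{t^{x_4}v}$. So $\exp(2\pi i\cA^v_\mu)$ is an ordinary $U(1)$ link field on the periodic hypercubic lattice. Matter whose charge is $v$, or a multiple of $v$, couples to it in the usual way. Its partition function is included in $O$.

We shall now prove that $Z_\tau[O]$ does not depend on the fan, as long as the fan is admissible and contains the labels that occur in $O$. It is enough to consider one insertion $w=u+u'$. For each new layer we change variables to
\be
b=A_w-A_u-A_{u'}\,,\qquad \varphi'_u=\varphi_u+\varphi_w\,,\qquad\varphi'_{u'}=\varphi_{u'}+\varphi_w
\ee
This preserves the measure. Applying \eqref{quad} twice to $q(-b)$ we get
\be
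q(A_u)\,q(A_w)\,q(A_{u'})\,\beta(A_u,A_w)^{-1}\beta(A_w,A_{u'})^{-1}=\beta(A_u,A_{u'})^{-1}\,q(b)
\label{blow}
\ee
The new ${\rm tr}\,\Theta$ is therefore the old one with a factor $q(b)$ inserted. The exponent in \eqref{Z} becomes the old one, written with $\varphi'$, plus $-\pi F_b\cdot F_b+2\pi i\,\varphi_w\cdot dn_b$. The fields \eqref{links} also take their old form, because $\langle v,w\rangle=\langle v,u\rangle+\langle v,u'\rangle$. Integration over $\varphi_w$ sets $dn_b=0$, so that $q(b)$ is a phase. Integration over $b$ then gives $z_0$, which cancels the change in $z_0^{-N}$. This step is a lattice form of Witten's proof of the relation $(ST)^3=1$ in three dimensions \cite{Witten3}.

The construction uses only the order of the labels, the map $t$ and the forms \eqref{forms}. For $\gamma\in B_3$, renaming the layer $v$ as $\gamma v$ therefore turns the weight for $(\tau,\Sigma)$ into the weight for $(\gamma\tau,\gamma\Sigma)$. Since $\gamma$ commutes with $t$, it moves each field by a bounded distance. We have obtained our main result.

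{\it For every $\tau$, every $\gamma\in B_3$ and every bounded measurable function $O$ of finitely many link fields,}
\be
Z_{\gamma\tau}\left[O(\cA^{\gamma v_1},\dots,\cA^{\gamma v_j})\right]=Z_\tau\left[O(\cA^{v_1},\dots,\cA^{v_j})\right]
\label{main}
\ee
{\it Each side may be computed with any admissible fan containing its labels. It is continuous in $\tau$, and smooth if the averaged $M$ is used. The center acts by}
\be
\cA^{tv}_\mu(x,x_4)=-\cA^v_\mu(x,x_4+1)
\label{center}
\ee
No prefactor or phase appears in \eqref{main}. A fan containing two given fans plays the role of the interpolating theory of ref.~\cite{MS}: one reaches either description by integrating out the layers it does not use.

As an example, let $\mathcal{H}[\cA]$ be the hopping matrix of a Wilson fermion. Let $\mu$ be a smooth function vanishing for large arguments, and take
\be
O_\tau=\prod_{v\ {\rm mod}\ t}\det\Big(1-\mu\big((v,v)_\tau\big)\,\mathcal{H}[\cA^v]\Big)
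\label{qed}
\ee
Only finitely many factors differ from one. Each is unchanged by $v\to tv$, because the determinant is invariant under translations and charge conjugation. By \eqref{main}, the partition function $Z_\tau[O_\tau]$ of this interacting theory is exactly invariant under $SL(2,\Z)$. At $\tau=e^{i\pi/3}$ the triality $R:h_l\to h_{l+1}$, which satisfies $R^3=t$, is an exact symmetry.

\subsection*{The long distance limit}

We still have to show that \eqref{Z} describes a Maxwell field with coupling $\tau$. Consider first observables that depend only on $F$. Integration over $\varphi$ sets $dn_l=0$. For such $A$, and any $A'$, eq.~\eqref{quad} gives
\be
\Theta[A+A']=\Theta[A]\,\Theta[A']\prod_l\beta\big((KA)_l,A'_l\big)
\label{split}
\ee
Let $A^{(i)}$ be a monopole-free field with constant $F$ and unit flux in the direction $i$. Using \eqref{integer} we write $A_l=\sum_iN_{l,i}A^{(i)}+(a_l,0)$ with integer fluxes $N_{l,i}$. By \eqref{split}, integration over the constant modes of $a_l$ imposes $KN=0$. Hence $N_{l,i}=\langle w_i,u_l\rangle$ with $w_i\in\Z^2$. For these fluxes \eqref{quad} and \eqref{split} give $\Theta=\exp(i\pi\sum K_{ll'}\,a_l\cup da_{l'})$, and \eqref{Mlin} gives
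\be
Z_\tau[1]=Z_{\rm osc}\sum_{w_1,w_2,w_3\in\Z^2}\exp\Big(-\pi L_4\sum_i\frac{L_i}{L_jL_k}\,(w_i,w_i)_\tau\Big)
\label{flux}
\ee
The sum is exactly the sum over electric and magnetic fluxes of continuum Maxwell theory on the torus. The factor $Z_{\rm osc}$ comes from a Gaussian integral over transverse modes whose kernel has positive real part, so it is not zero. The same argument for one layer with $K=M=1$ shows that $z_0\neq0$.

Now let $L_\mu=L\to\infty$. The weights in \eqref{flux} stay fixed, while the fluxes contribute $O(|w|/L^2)$ to $F$. They drop out of local expectation values by dominated convergence, and $F$ becomes Gaussian. We Fourier transform with the fields placed at the centers of links and plaquettes, and with $F_{l+r}=-e^{ip_4}F_l$. Then $K$ and $M$ become Hermitian $r\times r$ matrices depending on $p_4$. Define
\be
\hat p_i=2\sin\frac{p_i}2\,,\quad \Omega=i\hat p\,\times\,,\quad \kappa=|\hat p|\,,\quad \chi=\cos\frac{p_1+p_2+p_3}2
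\ee
The curl $\Omega$ has eigenvalues $\pm\kappa$ on transverse fields, where the action is $\pi F^\dagger(M-i\chi K\Omega^{-1})F$. With $g_\pm=(\pm\kappa M-i\chi K)^{-1}$, the propagator of $F$ is
\be
\Pi(p)=\frac1{4\pi}\left(\Omega^2\,\frac{g_+-g_-}{\kappa}+\Omega\,(g_++g_-)\right)
\label{prop}
\ee
It is bounded, since $M$ is uniformly positive, so the finite volume momentum sums converge to integrals. For $\kappa\neq0$ the inverses $g_\pm$ exist because $M>0$. For $\kappa=0$ one has $\chi=1$, and $K$ is invertible unless $p_4=0$, because linear functions obey $x_{l+r}=-x_l$. Since \eqref{prop} is even in $\kappa$, it is analytic everywhere in the Brillouin zone except at $p=0$. There are no doublers.

Near $p=0$ we separate the kernel of $K(0)$, formed by the vectors $x_l=\xi(u_l)$. We take the components of $\xi$ in an oriented orthonormal basis of $(\,,)_\tau$. On the kernel $M(0)$ is the unit matrix, by \eqref{Mlin}. The only term of $x^\dagger Kx$ that depends on $p_4$ is $-e^{ip_4}\bar\xi(u_r)\xi(u_{r+1})+{\rm c.c.}$ Since $\langle u_r,u_{r+1}\rangle=1$, it gives $K=-ip_4\epsilon+O(p^2)$ on the kernel, where $\epsilon$ is the antisymmetric matrix with $\epsilon_{12}=1$.

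The kernel block of $g_\pm^{-1}$ is thus $\pm\kappa-p_4\epsilon+O(p^2)$, as for the duality-symmetric action of ref.~\cite{SS}. The complementary block is invertible and the off-diagonal blocks are $O(p)$. Block inversion gives
\be
\Pi_{uu'}(p)=\frac{(u,u')_\tau\,\Omega^2+\langle u,u'\rangle\,p_4\,\Omega}{2\pi p^2}+O(p)
\label{lead}
\ee
Moreover, $\Pi$ is a quotient of analytic functions with denominator $\det g_+^{-1}\det g_-^{-1}$, which is a non-zero multiple of $|p|^4+O(|p|^5)$. The derivatives of order $j$ of the remainder in \eqref{lead} are therefore $O(|p|^{1-j})$. A dyadic decomposition in $|p|$ shows that the remainder contributes $O(|x|^{-5})$ in position space.

We now turn to the loops $W_v=\exp(2\pi i\sum_C\cA^v)$, where $C$ bounds a finite surface $\cS$. By \eqref{parts}, on a plaquette extending in the fourth direction
\be
\Delta_i\cA^v_4-\Delta_4\cA^v_i=\sum_w\langle v,w\rangle\,(d\varphi-Ka)_{w,i}
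\ee
with $w$ in the same interval as in \eqref{links}. Hence
\be
W_v=\exp2\pi i\Big(\rho\cdot F+\sum_l(d\varphi-Ka)_l\cup y_l\Big)
\ee
The integer field $\rho$ comes from the plaquettes of $\cS$ inside the layers. Each plaquette $(i4)$ at $x$ contributes $\langle v,w\rangle$ to $y_{w,i}(x+\hat\imath)$ for $w$ in its interval. Since $d\varphi\cup y=-\varphi\cdot dy$, the substitution $A\to A+Y$, with $Y=(0,y)$, removes $\varphi$ from the observable. Integration over $\varphi$ again sets $dn=0$, and we can use \eqref{split}.

In a box containing $\cS$ we may set $n=0$ by \eqref{integer}. The last factor of \eqref{split} then combines with $\exp(-2\pi i\,Ka\cup y)$ into
\be
\exp i\pi\left(y\cup Ka-Ka\cup y+dy\cdot\Gamma Ka\right)
\ee
For any $y$ the exponent vanishes when $Ka$ is a gradient. Applying this to one plaquette at a time, we can write it as $i\pi\,y\cdot XKF$, with $X$ a translation invariant operator of finite range within a layer. Including the change in the Maxwell term, we get
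\begin{gather}
\langle W_v\rangle={\rm tr}\,\Theta[Y]\ e^{-\pi y\cdot My}\,\big\langle e^{2\pi i\,G^v(\cS)}\big\rangle\nonumber\\
G^v(\cS)=\rho\cdot F+i\,y\cdot MF+\tfrac12\,y\cdot XKF
\label{WG}
\end{gather}
The linear form $G^v(\cS)$ is the sum over $\cS$ of a local field strength $G^v_{\mu\nu}$.

Setting $x=1$ in \eqref{parts} shows that $\sum_wc_w\langle v,w\rangle$ over one interval is even. Each $\eta_x$ therefore occurs an even number of times in $\Theta[Y]$, so that $\Theta[Y]=\pm1$. For two well separated surfaces one has $\Theta[Y+Y']=\Theta[Y]\Theta[Y']$. Indeed, the mixed factors $\beta$ are trivial by locality, and the sign from reordering the $\eta$'s is a product over pairs of plaquettes. Two distant plaquettes either share no $\eta_x$ or occupy disjoint intervals. In the second case an even number of generators passes an even number, and again there is no sign. The prefactors in \eqref{WG} thus cancel in the ratio
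\be
\frac{\langle W_vW_{v'}\rangle}{\langle W_v\rangle\langle W_{v'}\rangle}
=\exp\left(-4\pi^2\big\langle G^v(\cS)\,G^{v'}(\cS')\big\rangle\right)
\label{ratio}
\ee

At leading order in $p$, the field $F_w$ in \eqref{lead} is linear in $w$. The term with $K$ in \eqref{WG} then drops out, and \eqref{Mlin} gives
\be
G^v_{jk}=F_{v,i}\,,\qquad G^v_{i4}=iF_{Jv,i}\,,\qquad Jv=\sum_{w\ {\rm mod}\ t}s_w\langle v,w\rangle\,w
\ee
Since $\langle v',Jv\rangle=(v,v')_\tau$, the map $J$ is the rotation by a right angle. In the basis $(G_{jk},G_{i4})$, eq.~\eqref{lead} becomes
\be
\langle G^vG^{v'}\rangle=\frac{(v,v')_\tau+i\langle v,v'\rangle\,*}{2\pi p^2}
\begin{pmatrix}\Omega^2& ip_4\Omega\\ -ip_4\Omega&-\Omega^2\end{pmatrix}+O(p)
\label{GG}
\ee
where the Hodge star exchanges the two rows. Up to a contact term, this matrix divided by $p^2$ is the field strength propagator of a potential with propagator $\delta_{\mu\nu}/p^2$.

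Take $\cS$ and $\cS'$ disjoint and dilate them by an integer $\ell$. The exponent in \eqref{ratio} is a Riemann sum of $O(\ell^4)$ terms, each with an error $O(\ell^{-5})$. We conclude that {\it for every $\tau$ and all labels $v,v'$}
\be
\frac{\langle W_v(\ell C)W_{v'}(\ell C')\rangle}{\langle W_v(\ell C)\rangle\langle W_{v'}(\ell C')\rangle}
=\exp\Big(-2\pi(v,v')_\tau\oint_CV-2\pi i\langle v,v'\rangle\int_{\cS}*dV+O(\ell^{-1})\Big)
\label{loops}
\ee
{\it where $V_\mu(x)=\oint_{C'}dx'_\mu/(4\pi^2|x-x'|^2)$.} This is the correlator of two dyons in continuum Maxwell theory. The first term is their Coulomb interaction, including the Witten effect, and the second is the Dirac phase. By \eqref{WG}, the normalized correlator of several loops is the product of these factors over all pairs.

\subsection*{Dualities and translations}

At $\tau=i$ our $S$ transformation satisfies $S^2=t$, and at $\tau=e^{i\pi/3}$ we found $R^3=t$. By \eqref{center}, they carry one half and one third of a lattice translation. We shall now prove that no free ultralocal theory can avoid this. The argument adapts the use of the syzygy theorem by Read \cite{Read} for compactly supported Wannier functions.

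Let $\cR=\mathbb{C}[z_1^{\pm1},\dots,z_4^{\pm1}]$ be the ring of lattice translations. In a free ultralocal theory with finitely many fields per site, consider the gauge invariant local linear fields, modulo Bianchi identities and field equations. They form a finitely generated $\cR$-module $\cM$. Let $I$ be the ideal generated by the differences $z_\mu-1$. We say that the theory describes {\it one photon without doublers} if the following two conditions hold.
\begin{itemize}
\item[(i)] There is no plane wave with real Euclidean momentum $p\neq0$. That is, $\cM$ becomes zero when one sets $z_\mu=e^{ip_\mu}$.
\item[(ii)] The leading relations in the derivative expansion are exactly Maxwell's equations. That is, ${\rm gr}\,\cM=\bigoplus_jI^j\cM/I^{j+1}\cM$ equals $\cM_+\oplus\cM_-$. Here $\cM_\pm$ is the module over $P=\mathbb{C}[\partial_1,\dots,\partial_4]$ generated by the (anti-)self-dual field $F^\pm$, with relations $\partial_\mu F^\pm_{\mu\nu}=0$.
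\end{itemize}
A {\it local self-duality} is an $\cR$-linear automorphism $\cD$ of $\cM$ that acts on $\cM_\pm$ as a phase $\zeta^{\pm1}$. It need not be a symmetry of the action, and may for instance come from a Poisson resummation. One has $\zeta=\pm i$ for $S$, while for triality $\zeta^2$ is a primitive cube root of unity. Suppose that a power of $\cD$ is a translation, $\cD^j=z^\alpha$ with $\alpha\in\Z^4$, possibly zero. Let $\nu$ be the least common denominator of the components of $\alpha/j$. We shall show that {\it under conditions {\rm (i)} and {\rm (ii)}}
\be
\zeta^{2\nu}=1
\label{nogo}
\ee
{\it Thus $\nu$ is even for $S$ and divisible by three for triality. In particular neither can have finite order.}

The automorphism $z^{-\nu\alpha/j}\cD^\nu$ has finite order, so $\cM$ is the direct sum of its eigenspaces. If \eqref{nogo} fails, then $\zeta^\nu\neq\zeta^{-\nu}$. The eigenspace $\cN$ with eigenvalue $\zeta^\nu$ is then a finitely generated module with ${\rm gr}\,\cN=\cM_+$. By Hilbert's syzygy theorem, $\cN$ has a finite resolution by finitely generated free $\cR$-modules \cite{algebra}.

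Setting $z_\mu=e^{ip_\mu}$ turns this resolution into a complex of trivial vector bundles on the Brillouin torus $T^4$. By (i) and Nakayama's lemma, $\cN$ localizes to zero at every $p\neq0$, so the complex is exact there. It therefore defines a class in $K(T^4,T^4\setminus\{0\})=\Z$, which depends only on its behavior near $p=0$ \cite{Atiyah}. This group injects into $K(T^4)$, as the Chern character shows. The image of our class is an alternating sum of trivial bundles of total rank zero. Hence the class vanishes.

We now compute the same class near $p=0$. The module $\cM_+$ has the resolution
\be
0\longrightarrow P\xrightarrow{\ 1\,\mapsto\,\partial\ }P^4\xrightarrow{\ x\,\mapsto\,(\partial\wedge x)^+\ }P^3\longrightarrow\cM_+\longrightarrow0
\label{AHS}
\ee
We use two facts about the local ring at $z_\mu=1$ \cite{algebra}. A minimal graded free resolution of ${\rm gr}\,\cN$ is the leading part of a free resolution of $\cN$. Also, every free resolution is the direct sum of the minimal one and a split exact complex. The lift of \eqref{AHS} is minimal, because its matrices vanish at $p=0$. Rescaling $p$ deforms it into \eqref{AHS} with $\partial=ip$, which is exact for real $p\neq0$.

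The class is therefore that of the map $x\mapsto(p\cdot x,(p\wedge x)^+)$ on the sphere $|p|=1$. This is multiplication of the complexified quaternion $x$ by the unit quaternion $\bar p$. It consists of two copies of the defining representation of $SU(2)$ and has class $\pm2$. This contradiction proves \eqref{nogo}.

Our free theory satisfies both conditions. Its module is generated by the $F_l$, with relations
\be
\hat p\cdot F=0\,,\qquad (\Omega M-i\chi K)F=0
\ee
Condition (i) is the invertibility proved after \eqref{prop}. For (ii), note that the divergence of the second relation is $-i\chi K$ times the first. This gives a complex $\cR^r\to\cR^{4r}\to\cR^{3r}$. Near $p=0$ we cancel the invertible block of $K$ and are left with ranks $2,8,6$. The leading relations are $\vec p\cdot\xi=0$ and $(\Omega-p_4\epsilon)\xi=0$. On diagonalizing $\epsilon$, the leading complex becomes the sum of \eqref{AHS} and its anti-self-dual partner. Since this complex is exact, any cancellation among leading terms of relations can be removed using the first map. No further leading relations arise, and (ii) holds. The values $\nu=2$ and $\nu=3$ of our construction are thus the smallest possible.

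\subsection*{Dimensional reductions}

The reduction to $d=3$ is obtained by taking $L_4=1$, which was allowed in the proof of \eqref{main}. Each $\cA^v_\mu$ splits into a gauge field $\cA^v_i$ and a gauge invariant compact scalar
\be
\Phi^v=\cA^v_4=\sum_{w\ {\rm mod}\ t}\langle v,w\rangle\,\varphi_w
\ee
By \eqref{center}, $t$ is now just charge conjugation and $t^2$ acts trivially. Hence \eqref{main} holds with $\gamma\in SL(2,\Z)$, for any charged matter and any bounded periodic potential for the scalars.

An insertion of $\exp(2\pi i\Phi^v(x))$ imposes
\be
dn_w=-\langle v,w\rangle\,\delta_x
\label{mono}
\ee
and so creates a Dirac monopole. The correlators of neutral pairs follow from \eqref{ratio}, with $\cS$ the product of a path and the fourth circle. Setting $p_4=0$ in \eqref{GG}, we find that at long distances they are those of scalars with propagator
\be
\langle\Phi^v(x)\,\Phi^{v'}(0)\rangle\simeq\frac{(v,v')_\tau}{8\pi^2|x|}
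\ee
The scalar $A_4$ of ref.~\cite{MS} corresponds to $2\pi\Phi^{(1,0)}$. Around a monopole $v=(0,1)$ it therefore has the profile $ie^2\theta/(8\pi^2|x|)$. Up to conventions this is the Coulomb tail found classically in that work, where the factor $i$ is absorbed into $\theta$.

For the reduction to $d=2$ we also take $L_3=1$. We define $\sigma(n)$ by repeating $n$ three times in the third direction. This multiplies the integer change of $Q$ under \eqref{integer} by three and leaves its parity unchanged. So $q$ is still invariant and obeys \eqref{quad}, and \eqref{main} again holds for $SL(2,\Z)$. There is now a second scalar $\Psi^w=\cA^w_3$, and \eqref{mono} is a vortex of $\Psi^w$. By \eqref{GG} with $p_3=p_4=0$, it comes with a logarithmic profile of $\Phi^w$ proportional to $(v,w)_\tau$. For $v=(0,1)$ and $w=(1,0)$ this coefficient is proportional to $e^2\theta$, as in the massless vortex solutions of ref.~\cite{MS}.

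\section*{Summary and Discussion}

We have turned the formal free-field identity $Z[e,\theta]=Z[\tilde e,\tilde\theta]$ into an identity between convergent lattice integrals, eq.~\eqref{main}. It holds for the whole duality group and for arbitrary dynamical dyons. The action is ultralocal, in contrast with ref.~\cite{AGS}. The duality map is local and produces no extra phases, in contrast with ref.~\cite{AKT1}. It includes $T$ and triality, which lie outside the subgroup of ref.~\cite{AKT2}.

The pure gauge theory has the flux sum \eqref{flux} and the loop correlators \eqref{loops} of Maxwell theory. In $d=4$ the duality group is extended by translations, and eq.~\eqref{nogo} shows that this must happen in any free ultralocal theory of one photon with local self-dualities. The extension disappears after dimensional reduction. The following graph collects these relations, with $\Sigma''$ a fan containing both $\Sigma$ and $\gamma^{-1}\Sigma'$:
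\begin{center}
\begin{tikzcd}[column sep=large]
& Z_\tau^{\Sigma}[O] & \\
Z_\tau^{\Sigma''}[O] \arrow[ru,"\int Db"] \arrow[rd,"\int Db'"'] \arrow[r,"4\to3"]
& Z^{(3)}_\tau[\cA_i,\Phi] \arrow[r,"3\to2"] & Z^{(2)}_\tau[\cA_a,\Phi,\Psi]\\
& Z_{\gamma\tau}^{\Sigma'}[\gamma O] &
\end{tikzcd}
\end{center}

Some limitations should be noted. We have worked on a flat torus, and the weight is complex and contains auxiliary Grassmann variables. The number of fields per site depends on $\tau$ and on the matter charges, although for given charges it is bounded on compact sets of couplings. The action breaks hypercubic symmetry. We have proved that Euclidean invariance is restored only without dynamical matter, and we have not established reflection positivity. The obstruction \eqref{nogo} concerns free theories and dualities that act linearly on the fields.

A natural application is the phase diagram of the interacting theory \eqref{qed} near $\tau=e^{i\pi/3}$, where triality is now an exact symmetry at finite lattice spacing.

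\end{document}
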